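\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\title[Two-phase population models: a short proof]
{Eventual compactness and time asymptotics of size-structured two-phase population models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mokhtar-Kharroubi and Richard characterized the irreducibility and the spectral gap of the $L^1$ semigroup of a size-structured two-phase population model, and deduced its asynchronous exponential growth. We give a short proof of their theorem. When the maximal size is finite, a mass balance shows that the semigroup is eventually compact for every bounded integral birth operator, so their weak compactness assumption can be dropped. Both characterizations are then read off from the supports of solutions. The method also gives their criterion for infinite maximal size, with tightness in place of weak compactness.
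\end{abstract}

\maketitle

\section{Introduction}

In many cell populations, individuals alternate between an active and a resting phase. Asynchronous exponential growth for structured models of such populations was studied by Gyllenberg and Webb \cite{GW} and by Arino, S\'anchez and Webb \cite{ASW}, among others. Farkas and Hinow \cite{FH} proposed a size-structured version in which the size at birth is distributed:
\begin{equation}\label{model}
\left\{
\begin{aligned}
\partial_t u_1+\partial_s(\gamma_1u_1)&=-(\mu+c_1)u_1+c_2u_2+\int_0^m\beta(s,y)u_1(t,y)\,dy,\\
\partial_t u_2+\partial_s(\gamma_2u_2)&=c_1u_1-c_2u_2,\\
u_1(t,0)=u_2(t,0)&=0.
\end{aligned}
\right.
\end{equation}
Here $u_1$ and $u_2$ are the densities of active and resting individuals of size $s\in(0,m)$. They grow at speeds $\gamma_1,\gamma_2$ and change phase at rates $c_1,c_2$; $\mu$ is the death rate and $\beta$ is the birth kernel.

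Farkas and Hinow treated continuous kernels. In that case the birth operator $K$, with kernel $\beta$, is compact on $L^1(0,m)$, and they deduced that the semigroup $\{T(t)\}_{t\ge0}$ of \eqref{model} is eventually compact. The sharp conditions were found by Mokhtar-Kharroubi and Richard \cite{MR}:
\begin{align}
&\int_0^\delta\!\int_\delta^m\beta(s,y)\,dy\,ds>0\quad\text{for some }\delta\in(0,m),\tag{H0}\label{H0}\\
&\int_0^\delta\!\int_\delta^m\beta(s,y)\,dy\,ds>0\quad\text{for every }\delta\in(0,m),\tag{H1}\label{H1}\\
&\inf\supp c_1=0,\tag{H2}\label{H2}\\
&\sup\supp c_2=m.\tag{H3}\label{H3}
\end{align}
Their main theorem \cite[Theorem 2.14, with Theorems 2.6 and 2.10]{MR} concerns $m<\infty$. The semigroup is irreducible exactly when \eqref{H1}--\eqref{H3} hold, and its generator has nonempty spectrum exactly when \eqref{H0} holds. If $K$ is weakly compact, then \eqref{H0} is also equivalent to a spectral gap, and \eqref{H1}--\eqref{H3} imply asynchronous exponential growth. For related work in spaces of measures, under other hypotheses, see \cite{DFGM,FDG}.

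The proof in \cite{MR} combines iterated resolvent expansions, Volterra estimates, de Pagter's theorem on irreducible compact operators \cite{dP}, the weak compactness of strong operator integrals, and the stability of the essential type under weakly compact perturbations. The purpose of this paper is to prove the theorem without these tools. We proceed as follows.

1. The irreducibility criterion follows from the sign of the solution of one resolvent equation (Theorem \ref{irr}).

2. Under \eqref{H0}, a single indicator function $f$ satisfies $(\lambda-\A)^{-1}f\ge cf$ with $c>0$, where $\A$ is the generator. Hence the spectrum is not empty. If \eqref{H0} fails, all mass moves to the right and leaves $(0,m)$ in finite time (Theorem \ref{bound}).

3. The contribution of births to $T(t)$ is controlled in operator norm by $\iint\beta$. We may therefore approximate $\beta$ by step functions, even when $K$ is not a norm limit of finite rank operators (Lemma \ref{compact}). For $m<\infty$, this makes the semigroup eventually compact as soon as $K$ is bounded. We obtain the main theorem of \cite{MR} \emph{without weak compactness} (Theorem \ref{main}).

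4. For $m=\infty$, the same lemma gives the criterion of \cite[Theorem 3.4 and Remark 4]{MR} under a weaker assumption (Theorem \ref{infinite}).

As in \cite{MR}, the last step, from irreducibility and a spectral gap to convergence, is the textbook Perron--Frobenius theorem. No result of \cite{FH} or \cite{MR} is used. We do not revisit the further results of \cite[Sections 2.6, 3.4 and 3.5]{MR} on reducible semigroups and on estimates of spectral bounds.

Several ideas are borrowed. The comparison with the nilpotent semigroup without births, and the remark that its generator has no eigenvalue, come from \cite{FH}. The three invariant ideals in Theorem \ref{irr}, the attention to the left endpoint of a support, and the addition of the two equations come from \cite{MR}. Bounding a time integral by a positive resolvent in $L^1$ is the device behind Desch's perturbation theorem; see Voigt \cite{V}. Finite rank approximation of kernels, and the use of compact powers to compare essential types, are customary in transport theory \cite{M}. The lower bound in point 2 is the classical Collatz--Wielandt argument.

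\section{Models with bounded sizes}

\subsection{Framework and hypotheses}

We work in $\X=L^1(0,m)\times L^1(0,m)$ with the norm $\|u\|=\|u_1\|_{L^1}+\|u_2\|_{L^1}$ and positive cone $\X_+$. Spectra refer to the complexification. The standing hypotheses are those of \cite{MR}:
\begin{enumerate}
\item $\mu,c_1,c_2\in L^\infty(0,m)$ are nonnegative;
\item $\gamma_1,\gamma_2\in W^{1,\infty}(0,m)$, and $0<\gamma_0\le\gamma_i\le\Gamma$ for some constants $\gamma_0,\Gamma$;
\item $\beta\geq0$ is measurable and $Kv=\int_0^m\beta(\cdot,y)v(y)\,dy$ is bounded on $L^1(0,m)$, that is, $\|K\|=\esssup_y\int_0^m\beta(s,y)\,ds<\infty$.
\end{enumerate}
In this section, only Theorems \ref{bound} and \ref{main} require $m<\infty$. The other statements and their proofs are valid for $0<m\le\infty$.

Put $q_1=\mu+c_1$ and $q_2=c_2$, and define
\[
(A_0u)_i=-(\gamma_iu_i)'-q_iu_i,\qquad
Pu=(c_2u_2+Ku_1,\ c_1u_1),\qquad \K u=(Ku_1,0),
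\]
with $D(A_0)=\{u\in W^{1,1}(0,m)^2:u(0)=0\}$. The operator of \eqref{model} is $\A=A_0+P$. The operator $\B=\A-\K$ is the special case $\beta=0$.

\subsection{Semigroup generation}

In the variable $x=\int_0^s dz/\gamma_i(z)$, the isometry $u_i\mapsto\gamma_iu_i$ turns $-(\gamma_iu_i)'$ into $-d/dx$ with zero inflow, which generates the right translations. Thus $A_0$ generates the positive $C_0$-semigroup
\[
(T_0(t)f)_i(s)=\frac{\gamma_i(y)}{\gamma_i(s)}\,e^{-\int_y^s q_i/\gamma_i}f_i(y),
\qquad\text{where }\int_y^s\frac{dz}{\gamma_i(z)}=t,
\]
the value being $0$ if there is no such $y>0$. Note that $T_0(t)$ moves mass to the right, within each phase, by a distance between $\gamma_0t$ and $\Gamma t$.

Since $P$ is bounded and positive, $\A$ generates a positive $C_0$-semigroup, given by the Dyson--Phillips series \cite[Section III.1]{EN}
\[
T(t)=\sum_{n\ge0}T_n(t),\qquad T_{n+1}(t)f=\int_0^tT_0(t-r)PT_n(r)f\,dr.
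\]
We write $\{S(t)\}_{t\ge0}$ for the positive semigroup generated by $\B$.

\begin{lemma}\label{support}
Let $(\Y_t)_{t\ge0}$ be closed subspaces of $\X$ such that $T_0(t)\Y_r\subset\Y_{t+r}$ and $P\Y_r\subset\Y_r$ for all $t,r\ge0$. Then $T(t)\Y_0\subset\Y_t$ for all $t\geq0$.
\end{lemma}

\begin{proof}
By induction, $T_n(t)\Y_0\subset\Y_t$ for every $n$. Now sum over $n$.
\end{proof}

\subsection{On positivity}

\begin{definition}
The semigroup $\{T(t)\}_{t\ge0}$ is \emph{irreducible} if, for all nonzero $f\in\X_+$ and nonzero positive $\varphi\in\X'$, there is $t>0$ with $\langle T(t)f,\varphi\rangle>0$.
\end{definition}

Fix $\lambda>0$ larger than the growth bounds of both semigroups, and set
\[
R=(\lambda-\A)^{-1}=\int_0^\infty e^{-\lambda t}T(t)\,dt\ \ge0 .
\]

\begin{lemma}\label{sign}
Let $f\in\X_+$, $u=Rf$ and $g=f+Pu\in\X_+$. Then $u$ is continuous and nonnegative, and for every finite $s\in[0,m]$,
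\begin{equation}\label{iff}
u_i(s)>0\iff\int_0^sg_i(y)\,dy>0\qquad(i=1,2).
\end{equation}
\end{lemma}

\begin{proof}
We have $u\in D(A_0)$ and $(\gamma_iu_i)'+(\lambda+q_i)u_i=g_i$. Therefore
\[
\gamma_i(s)u_i(s)=\int_0^s e^{-\int_y^s(\lambda+q_i)/\gamma_i}\,g_i(y)\,dy.\qedhere
\]
\end{proof}

\begin{theorem}\label{irr}
Conditions \eqref{H1}--\eqref{H3} are necessary and sufficient for the irreducibility of $\{T(t)\}_{t\ge0}$.
\end{theorem}

\begin{proof}
1. Assume \eqref{H1}--\eqref{H3}. Let $f\in\X_+$ be nonzero, and let $u,g$ be as in Lemma \ref{sign}. By \eqref{iff}, there are $a_1,a_2\in[0,m]$ such that, for $s\in(0,m)$, $u_i(s)>0$ if and only if $s>a_i$.

If $a_1=m$, then $g_1=0$, so $c_2u_2=0$ a.e. By \eqref{H3}, $a_2=m$. Thus $u=0$, which contradicts $f\ne0$. If $0<a_1<m$, then \eqref{H1} gives
\[
\int_0^{a_1}g_1\ge\int_0^{a_1}\!\int_{a_1}^m\beta(s,y)u_1(y)\,dy\,ds>0,
\]
so $u_1(a_1)>0$, which contradicts the definition of $a_1$. Hence $a_1=0$. Now \eqref{H2} gives $\int_0^sg_2\ge\int_0^sc_1u_1>0$ for all $s\in(0,m)$, so $a_2=0$. For every nonzero positive $\varphi\in\X'$ we conclude that
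\[
\int_0^\infty e^{-\lambda t}\langle T(t)f,\varphi\rangle\,dt=\langle u,\varphi\rangle>0,
\]
and irreducibility follows.

2. If one of the conditions fails, there is $\delta\in(0,m)$ for which one of the following cases occurs. We extend functions on $(\delta,m)$ by zero.
\begin{itemize}
\item $\beta=0$ a.e.\ on $(0,\delta)\times(\delta,m)$. Take $\Y=L^1(\delta,m)\times L^1(\delta,m)$.
\item $c_1=0$ a.e.\ on $(0,\delta)$. Take $\Y=L^1(0,m)\times L^1(\delta,m)$.
\item $c_2=0$ a.e.\ on $(\delta,m)$. Take $\Y=\{0\}\times L^1(\delta,m)$.
\end{itemize}
In each case $T_0(t)$ and $P$ leave $\Y$ invariant. So does $T(t)$, by Lemma \ref{support} with $\Y_t=\Y$. Since $\Y$ contains a nonzero positive element and is annihilated by $u\mapsto\int_0^\delta u_2$, the semigroup is not irreducible.
\end{proof}

\subsection{On the spectral bound}

Let $s(\A)=\sup\{\operatorname{Re}z:z\in\sigma(\A)\}$, with $\sup\emptyset=-\infty$.

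\begin{theorem}\label{bound}
Let $m<\infty$. If \eqref{H0} holds, then $s(\A)>-\infty$. If it fails, then $T(t)=0$ for $t\ge m/\gamma_0$. In particular, $S(t)=0$ for $t\ge m/\gamma_0$.
\end{theorem}

\begin{proof}
1. Let $\delta$ be given by \eqref{H0}, and put $f=(\one_{(\delta,m)},0)$ and $u=Rf$. By \eqref{iff}, $u_1>0$ on $(\delta,m]$. Then \eqref{H0} gives $\int_0^\delta Ku_1>0$, so $u_1(\delta)>0$ by \eqref{iff} again. The continuous function $u_1$ therefore has a minimum $c>0$ on $[\delta,m]$, and
\[
Rf\ge cf.
\]
Iterating gives $\|R^n\|\ge c^n$ for all $n$. Hence $R$ has a spectral value $\nu\neq0$, and $\lambda-1/\nu\in\sigma(\A)$.

2. Let $\Y_t$ consist of the $u\in\X$ that vanish a.e.\ on $(0,\min\{\gamma_0t,m\})$. Then $T_0(t)\Y_r\subset\Y_{t+r}$. If \eqref{H0} fails, then $\beta=0$ a.e.\ on every rectangle $(0,\delta)\times(\delta,m)$, so $P\Y_r\subset\Y_r$. Lemma \ref{support} gives $T(t)\X\subset\Y_t$, and $\Y_t=\{0\}$ for $t\ge m/\gamma_0$. The statement on $S(t)$ is the case $\beta=0$.
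\end{proof}

\subsection{On asynchronous exponential growth}

\begin{definition}
Let $G$ generate a $C_0$-semigroup $\{U(t)\}_{t\ge0}$, and let $\|\cdot\|_\ess$ denote the distance to the compact operators. The \emph{type} and the \emph{essential type} are
\[
\omega_0(G)=\lim_{t\to\infty}\frac{\ln\|U(t)\|}{t},\qquad
\omega_\ess(G)=\lim_{t\to\infty}\frac{\ln\|U(t)\|_\ess}{t},
\]
with $\ln0=-\infty$. The semigroup has a \emph{spectral gap} if $\omega_\ess(G)<\omega_0(G)$. We say that it has \emph{asynchronous exponential growth} if $e^{-\omega_0(G)t}U(t)$ converges in operator norm, as $t\to\infty$, to a projection of rank one.
\end{definition}

We quote two textbook facts, both of which are also used in \cite{MR}.

\begin{theorem}\label{standard}
Let $G$ generate a positive $C_0$-semigroup on an $L^1$ space.
\begin{enumerate}
\item[(a)] $\omega_0(G)=s(G)$ \cite[Theorem VI.1.15]{EN}.
\item[(b)] If the semigroup is irreducible and has a spectral gap, then it has asynchronous exponential growth \cite[Theorem 9.11]{C}.
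\end{enumerate}
\end{theorem}

Fix $t>0$, and let $M$ bound $\|T(r)\|$ and $\|S(r)\|$ for $0\le r\le t$. Call a measurable kernel $k$ on $(0,m)^2$ \emph{admissible} if $b_k(y)=\int_0^m|k(s,y)|\,ds$ is essentially bounded. For such $k$, define a bounded operator on $\X$ by
\[
W_kf=\int_0^tT(t-r)\Big(\int_0^mk(\cdot,y)\,(S(r)f)_1(y)\,dy,\ 0\Big)\,dr .
\]
It depends linearly on $k$, and Duhamel's formula reads
\begin{equation}\label{duhamel}
T(t)-S(t)=W_\beta .
\end{equation}

The next lemma is the key step. It rests on the fact that, in the absence of births, an individual passes each size at most once, at speed at least $\gamma_0$.

\begin{lemma}\label{compact}
If $k$ is admissible and $k\in L^1((0,m)^2)$, then $W_k$ is compact.
\end{lemma}

\begin{proof}
Let $f\in\X$ and $w=(\lambda-\B)^{-1}|f|=\int_0^\infty e^{-\lambda r}S(r)|f|\,dr\ge0$. Adding the two components of $(\lambda-\B)w=|f|$ gives
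\[
(\gamma_1w_1+\gamma_2w_2)'=|f_1|+|f_2|-\lambda(w_1+w_2)-\mu w_1\le|f_1|+|f_2| .
\]
As $w(0)=0$, we get $w_1(y)\le\|f\|/\gamma_0$ for all $y$. Using $|S(r)f|\le S(r)|f|$, we obtain
\begin{align*}
\|W_kf\|&\le M\int_0^t\!\int_0^m b_k(y)\,(S(r)|f|)_1(y)\,dy\,dr\\
&\le Me^{\lambda t}\int_0^m b_k(y)w_1(y)\,dy
\le\frac{Me^{\lambda t}}{\gamma_0}\,\|k\|_{L^1((0,m)^2)}\,\|f\| .
\end{align*}
Indicators of bounded rectangles are admissible and span a dense subspace of $L^1((0,m)^2)$. By the last estimate, it suffices to treat such an indicator, $k=\one_{E\times F}$. In that case
\[
W_kf=\int_0^t\theta_f(r)\,\phi(r)\,dr,\qquad
\theta_f(r)=\int_F(S(r)f)_1,\qquad \phi(r)=T(t-r)(\one_E,0).
\]
The continuous function $\phi:[0,t]\to\X$ is a uniform limit of step functions $\phi_n$. Replacing $\phi$ by $\phi_n$ gives an operator of finite rank. Since $|\theta_f(r)|\le M\|f\|$, its distance to $W_k$ is at most $tM\sup_r\|\phi(r)-\phi_n(r)\|$, which tends to $0$.
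\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $m<\infty$.
\begin{enumerate}
\item $T(t)$ is compact for every $t\ge m/\gamma_0$.
\item The following are equivalent: condition \eqref{H0} holds; $\sigma(\A)\ne\emptyset$; the semigroup $\{T(t)\}_{t\ge0}$ has a spectral gap.
\item The semigroup is irreducible if and only if \eqref{H1}--\eqref{H3} hold. In that case there is a projection $P_0$ of rank one such that
\[
\lim_{t\to\infty}\|e^{-s(\A)t}T(t)-P_0\|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\iint\beta\le m\|K\|<\infty$. For $t\ge m/\gamma_0$, Theorem \ref{bound} and \eqref{duhamel} give $T(t)=W_\beta$, which is compact by Lemma \ref{compact}. This proves (1).

It follows that $\omega_\ess(\A)=-\infty$, so a spectral gap exists if and only if $\omega_0(\A)=s(\A)>-\infty$. By Theorem \ref{bound}, this happens if and only if \eqref{H0} holds. This proves (2).

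Since \eqref{H1} implies \eqref{H0}, statement (3) follows from (2) and Theorems \ref{irr} and \ref{standard}.
\end{proof}

\begin{remark}
The uniform fragmentation kernel $\beta(s,y)=\frac2y\one_{\{s<y\}}$ satisfies \eqref{H1}, and $\|K\|=2$. Its operator is not weakly compact: the image of the unit vector $n\one_{(0,1/n)}$ has mass $2$ and is supported in $[0,1/n]$, so these images are not uniformly integrable. This kernel is covered by Theorem \ref{main} but not by \cite[Theorem 2.14]{MR}.
\end{remark}

\section{Models with unbounded sizes}

Now let $m=\infty$. Theorem \ref{irr} already contains the irreducibility criterion \cite[Theorem 3.3]{MR}. For the spectral gap we need to control the births of large size.

\begin{assumption}\label{tight}
$\eta(c):=\esssup_y\int_c^\infty\beta(s,y)\,ds\to0$ as $c\to\infty$.
\end{assumption}

Note that $\eta(c)=\|\one_{(c,\infty)}K\|$. Weakly compact subsets of $L^1(0,\infty)$ have uniformly small tails, by the Dunford--Pettis criterion. Hence Assumption \ref{tight} holds whenever $K$ is weakly compact, as is assumed in \cite{MR}.

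\subsection{On compactness}

\begin{lemma}\label{square}
Under Assumption \ref{tight}, $(T(t)-S(t))^2$ is compact for every $t>0$.
\end{lemma}

\begin{proof}
Put $W=T(t)-S(t)$, and let $\Pi_c$ multiply both components by $\one_{(0,c)}$. Lemma \ref{support}, with $\beta=0$ and $\Y_r=\Pi_{c+\Gamma r}\X$, gives
\begin{equation}\label{speed}
(I-\Pi_{c+\Gamma t})S(r)\Pi_c=0\qquad(0\le r\le t).
\end{equation}
Hence $W\Pi_c=W_k\Pi_c$, where $k(s,y)=\beta(s,y)\one_{\{y<c+\Gamma t\}}$. This kernel is admissible and integrable, so $W\Pi_c$ is compact by Lemma \ref{compact}.

The other form of Duhamel's formula is $Wf=\int_0^tS(t-r)\K T(r)f\,dr$. Writing $\K=\Pi_c\K+(I-\Pi_c)\K$ and using \eqref{speed}, we find
\[
\|(I-\Pi_{c+\Gamma t})W\|\le tM^2\eta(c).
\]
Thus $W^2$ is the norm limit, as $c\to\infty$, of the compact operators $W\Pi_cW$.
\end{proof}

\subsection{Asynchronous exponential growth}

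\begin{theorem}\label{infinite}
Let $m=\infty$ and let Assumption \ref{tight} hold. Then $\omega_\ess(\A)=s(\B)$, and $\{T(t)\}_{t\ge0}$ has a spectral gap if and only if $s(\B)<s(\A)$. If this inequality and \eqref{H1}--\eqref{H3} hold, the semigroup has asynchronous exponential growth.
\end{theorem}

\begin{proof}
By Lemma \ref{square}, $T(2t)+S(2t)-T(t)S(t)-S(t)T(t)$ is compact. Therefore
\[
\|T(2t)\|_\ess\le\|S(2t)\|_\ess+2\|T(t)\|_\ess\|S(t)\|_\ess .
\]
Taking logarithms, dividing by $t$ and letting $t\to\infty$ gives
\[
2\omega_\ess(\A)\le\max\{2\omega_\ess(\B),\ \omega_\ess(\A)+\omega_\ess(\B)\}.
\]
This excludes $\omega_\ess(\A)>\omega_\ess(\B)$. Exchanging $S$ and $T$, we get $\omega_\ess(\A)=\omega_\ess(\B)$.

The operator $\B$ has no eigenvalue. Indeed, if $\B u=zu$, then $v=(\gamma_1u_1,\gamma_2u_2)$ satisfies $v(0)=0$ and $|v'|\le C|v|$ a.e.\ for some constant $C$, so $v=0$ by Gronwall's lemma. On the other hand, the generator of any $C_0$-semigroup with a spectral gap has an eigenvalue \cite[Corollary IV.2.11]{EN}. Hence $\omega_\ess(\B)=\omega_0(\B)$.

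By Theorem \ref{standard}(a), $\omega_0(\B)=s(\B)$ and $\omega_0(\A)=s(\A)$, which proves the first two assertions. The last one follows from Theorems \ref{irr} and \ref{standard}(b).
\end{proof}

\end{document}
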